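\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\title[Periodic points of post-critically algebraic endomorphisms]{Periodic points of post-critically algebraic endomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 32H50, 37F80.}
\thanks{\textit{Keywords: post-critically algebraic endomorphisms, multipliers, holomorphic discs.}}

\begin{document}

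\begin{abstract}
An endomorphism of $\PP^n$ is called post-critically algebraic when the forward images of its critical set make up an algebraic hypersurface. Van Tu Le proved that, for $n=2$, each eigenvalue of such a map along a periodic cycle vanishes or has modulus greater than one, and that in any dimension the cycles outside the post-critical set are repelling. We give a short self-contained proof of both theorems. It rests on one observation: a holomorphic disc which avoids the post-critical set of a homogeneous lift can be pulled back, then enlarged, and still avoid this set. Cauchy's inequality then excludes attracting and neutral eigenvalues at once. We use no normal families, center manifolds, linearizations or radial limits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All endomorphisms of $\PP^n$ in this note are holomorphic and have degree $d\ge 2$. Write $C_f$ for the set of critical points of such a map $f$, and
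\[
PC(f)=\bigcup_{j\ge 1}f^{\circ j}(C_f)
\]
for its post-critical set. One says that $f$ is \textit{post-critically algebraic} (PCA) when $PC(f)$ is an algebraic hypersurface. For $n=1$, these are the post-critically finite rational maps. If $z$ is periodic of period $m$, the \textit{eigenvalues of $f$ along the cycle} of $z$ are those of $D_zf^{\circ m}$.

The one-dimensional situation is classical \cite[Corollary 14.5]{Mil06}.

\begin{theorem}\label{thm:one}
The eigenvalue of a post-critically finite rational map along a periodic cycle is zero or has modulus greater than one.
\end{theorem}

Van Tu Le asked whether this persists in higher dimension \cite[Question A]{Le22}, and settled the case of the plane. Our purpose is to give a short proof of that result.

\begin{theorem}[Le]\label{thm:main}
If $f$ is a PCA endomorphism of $\PP^2$, every eigenvalue $\lambda$ of $f$ along a periodic cycle satisfies $\lambda=0$ or $|\lambda|>1$.
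\end{theorem}

Several partial results preceded it. The work of Forn\ae ss and Sibony \cite{FS94} gives $|\lambda|\ge1$ outside $PC(f)$ when the complement of $PC(f)$ is Kobayashi hyperbolic and hyperbolically embedded. The work of Ueda \cite{Ued98} gives $|\lambda|\ge 1$ along every non-critical cycle. Jonsson \cite{Jon98} treated a class of maps of $\PP^2$ without periodic critical components, and Astorg \cite{Ast20} worked under a transversality assumption. More recently, Sun and Zhao \cite{SZ26} attached to each periodic point a periodic algebraic variety which carries its nonzero eigenvalues. With their tools, Le \cite{Le26} extended Theorem \ref{thm:main} to all dimensions; we do not reprove this extension. The proofs in \cite{Le22} and \cite{Le26} exclude neutral eigenvalues by the same scheme. They obtain a retraction as a limit of inverse branches, find a rotation disc in its image, and reach a contradiction from the radial limits of a maximal such disc. The proof below needs none of these steps.

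We keep the division into cases of \cite{Le22}. The first case, that of a cycle outside the post-critical set, can be treated in any dimension.

\begin{theorem}[Le]\label{thm:outside}
If $f$ is a PCA endomorphism of $\PP^n$, $n\ge1$, every eigenvalue of $f$ along a periodic cycle disjoint from $PC(f)$ has modulus greater than one.
\end{theorem}

Here is the idea. As in \cite{Ued98,Le22}, lift $f$ to a homogeneous map $F$ of $\C^{n+1}$, and let $Q$ be an equation of $PC(f)$. Consider the holomorphic discs centered at a fixed point which stay in a large ball and avoid $\{Q=0\}$. Such a disc lifts through $F$ to a disc $\psi$ in a smaller ball, and its derivative in the direction of an eigenvalue $\lambda$ is divided by $\lambda$. For all vectors $w$ of a fixed small size, the disc
\[
t\longmapsto \psi(t)+t\,Q(\psi(t))\,w
\]
stays in the large ball, and it \textit{still avoids} $\{Q=0\}$. If $|\lambda|\le1$, we can therefore increase the derivative indefinitely, against Cauchy's inequality. Using the room between two nested domains in this way is the device behind the Earle--Hamilton fixed point theorem \cite{EH70} (see also \cite{Har03}). That theorem does not apply here, because both domains have $\{Q=0\}$ in their boundary. Our contribution is the weight $Q$, which removes this obstacle.

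The same argument, without the factor $t$, handles the eigenvalue transverse to $PC(f)$ at a regular point. When $n=2$, all the remaining eigenvalues can be read on the normalization of $PC(f)$, as in \cite{Le22}. At a singular point, a single piece of linear algebra replaces the case-by-case Puiseux computations of \cite{Jon98,Le22}. Its conclusion is a version for plane curves of the multiplier transfer theorem \cite[Theorem B]{Le26}, and we do not claim it as new.

No result of the papers above is assumed, and Theorem \ref{thm:one} is reproved along the way. We rely only on textbook material: covering spaces, Cauchy's inequality, Riemann's extension theorem, the normalization of a curve, and basic facts on compact Riemann surfaces.

\medskip
\noindent\textbf{Structure of the article:} Section \ref{sec:outside} introduces the discs and proves Theorem \ref{thm:outside}. Section \ref{sec:transversal} treats the transversal eigenvalue. Section \ref{sec:plane} completes the proof of Theorem \ref{thm:main}.

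\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $\D$ is the unit disc of $\C$, and $\D^*=\D\setminus\{0\}$.
\item $\|\cdot\|$ is the Euclidean norm, or the associated norm on linear forms.
\item $\pi:\C^{n+1}\setminus\{0\}\to\PP^n$ is the canonical projection.
\item $f$ is a PCA endomorphism of $\PP^n$ and $P=PC(f)$. The regular and singular parts of $P$ are $\Reg P$ and $\Sing P$.
\end{itemize}

\section{Cycles which avoid the post-critical set}\label{sec:outside}

By the chain rule, $P$ contains the critical values of all iterates of $f$, and $PC(f^{\circ m})=P$ for every $m\ge1$. In particular, the iterates of $f$ are PCA, and it suffices to prove the three theorems for fixed points. From now on, $z$ is a fixed point of $f$. In the next two subsections it may or may not lie in $P$.

\subsection{Passing to the affine space}
Choose $p\in\pi^{-1}(z)$ and a homogeneous polynomial map $F:\C^{n+1}\to\C^{n+1}$ of degree $d$ with $F^{-1}(0)=\{0\}$ and $\pi\circ F=f\circ\pi$. After multiplying $F$ by a constant, we have $F(p)=p$. For $x\ne0$, Euler's identity shows that $D_xF$ maps the line $\C x$ onto the line $\C F(x)$, and the map induced on the quotients is $D_{\pi(x)}f$. Hence $x$ is critical for $F$ exactly when $\pi(x)$ is critical for $f$, and every eigenvalue of $D_zf$ is an eigenvalue of $D_pF$.

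Let $Q$ be a reduced homogeneous equation of $P$, and set
\[
X=\{x\in\C^{n+1}: Q(x)\neq0\}.
\]
There is $c>0$ such that $\|F(x)\|\ge c\|x\|^d$ for all $x$, so $F$ is proper. Moreover, $F$ has no critical value in $X$, and $f(P)\subset P$. Therefore
\begin{equation}\label{eq:cover}
F:F^{-1}(X)\to X\ \text{ is a covering},\qquad F^{-1}(X)\subset X.
\end{equation}
Since $d\ge2$, we can fix $R>\|p\|$ with $cR^d\ge R+1$. The open balls $B$ and $B'$ centered at $0$, of radii $R$ and $R+1$, then satisfy
\begin{equation}\label{eq:balls}
F^{-1}(B')\subset B.
\end{equation}

\subsection{Lifting and enlarging discs}

\begin{definition}
An \textit{admissible disc} is a holomorphic map $\varphi:\D\to B'$ such that $\varphi(0)=p$ and $\varphi(\D^*)\subset X$.
\end{definition}

If $\ell$ is a nonzero linear form on $\C^{n+1}$, we set
\[
s(\ell)=\sup\bigl\{|\ell(\varphi'(0))| : \varphi\text{ is an admissible disc}\bigr\}.
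\]
Cauchy's inequality gives $s(\ell)\le(R+1)\|\ell\|$. On the other hand, choose $a\in\C^{n+1}$ with $\ell(a)\ne0$ and $Q(p+a)\ne0$. The polynomial $t\mapsto Q(p+ta)$ has finitely many zeros, so the disc $t\mapsto p+\delta ta$ is admissible for small $\delta>0$. Thus
\begin{equation}\label{eq:finite}
0<s(\ell)<\infty.
\end{equation}

\begin{lemma}\label{lem:lift}
Assume that $D_pF$ is invertible. For every admissible disc $\varphi$, there is an admissible disc $\psi$ with $F\circ\psi=\varphi$ and $\psi(\D)\subset B$.
\end{lemma}

\begin{proof}
The local inverse of $F$ fixing $p$ defines $\psi$ on a small disc $\{|t|<r\}$. The inclusion of $\{0<|t|<r\}$ in $\D^*$ induces an isomorphism of fundamental groups. By the lifting criterion for the covering \eqref{eq:cover} and the uniqueness of lifts, $\psi$ therefore extends to a holomorphic lift of $\varphi$ on all of $\D$. We have $\psi(\D^*)\subset X$ by \eqref{eq:cover}, and $\psi(\D)\subset B$ by \eqref{eq:balls}.
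\end{proof}

\begin{lemma}\label{lem:push}
There is $\varepsilon>0$ such that
\[
x+Q(x)w\in B'\cap X\qquad\text{whenever } x\in B\cap X\text{ and }\|w\|\le\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $M$ be a bound for $|Q|$ and $\|DQ\|$ on $B'$, and take $\varepsilon=1/(2M)$. The point $y=x+Q(x)w$ satisfies $\|y-x\|\le1/2$, so $y\in B'$. As $B'$ is convex,
\[
|Q(y)-Q(x)|\le M\|y-x\|\le\tfrac12|Q(x)|,
\]
and hence $Q(y)\neq0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:outside}]
Assume that $z\notin P$, that is, $Q(p)\neq0$. Then $p$ is not a critical value of $F$, so $D_pF$ is invertible. Let $\lambda$ be an eigenvalue of $D_pF$, and let $\ell$ be a nonzero linear form with $\ell\circ D_pF=\lambda\ell$.

Take an admissible disc $\varphi$, its lift $\psi$ from Lemma \ref{lem:lift}, and a vector $w$ with $\|w\|\le\varepsilon$. By Lemma \ref{lem:push}, applied to the vectors $tw$, the disc
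\[
\chi(t)=\psi(t)+t\,Q(\psi(t))\,w
\]
is admissible. Since $D_pF(\psi'(0))=\varphi'(0)$, we have
\[
\ell(\chi'(0))=\lambda^{-1}\ell(\varphi'(0))+Q(p)\,\ell(w).
\]
Choose $w$ so that $|\ell(w)|=\varepsilon\|\ell\|$ and the moduli of the two terms on the right add up. Taking the supremum over $\varphi$, we obtain
\[
s(\ell)\ \ge\ \frac{s(\ell)}{|\lambda|}+\varepsilon\,\|\ell\|\,|Q(p)|.
\]
The last term is positive, so \eqref{eq:finite} forces $|\lambda|>1$.
\end{proof}

\section{Cycles in the regular part: the transversal direction}\label{sec:transversal}

If the fixed point $z$ lies in $\Reg P$, then $D_zf$ preserves $T_zP$ and acts on the line $T_z\PP^n/T_zP$ by a scalar, the \textit{transversal eigenvalue}. This section gives a new proof of the following statement, which is \cite[Proposition 4.1]{Le22}. The dimension $n\ge 1$ is still arbitrary.

\begin{proposition}\label{prop:transversal}
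The transversal eigenvalue $\lambda$ at a fixed point $z\in\Reg P$ satisfies $\lambda=0$ or $|\lambda|>1$.
\end{proposition}

\subsection{Local structure above a regular point}
The next lemma is classical (see \cite[Satz 10]{GR58} and \cite[Lemma 3.5]{Ued98}). We recall its proof.

\begin{lemma}\label{lem:local}
Let $g$ be an iterate of $f$, and let $x\in P$ satisfy $g(x)\in\Reg P$. Then $x\in\Reg P$, and $g|_P:P\to P$ is a local biholomorphism at $x$.
\end{lemma}

\begin{proof}
Identify a neighborhood $V$ of $g(x)$ with $\D^{n-1}\times\D$, using coordinates $(u,v)$ in which $P\cap V=\{v=0\}$. Let $U$ be the component of $g^{-1}(V)$ containing $x$. As $g$ is finite, we can take $V$ so small that $U$ is bounded in an affine chart.

The set $U^*=U\setminus g^{-1}(P)$ is connected, and $g$ makes it a finite covering of $V^*=\D^{n-1}\times\D^*$. Since $\pi_1(V^*)=\mathbb Z$, there are an integer $k\ge1$ and a biholomorphism $\sigma:U^*\to V^*$ such that $g=\theta\circ\sigma$, where $\theta(u,v)=(u,v^k)$. By Riemann's extension theorem, $\sigma$ and $\tau=\sigma^{-1}$ extend holomorphically to $U$ and $V$. The relations $\theta\circ\sigma=g$ and $g\circ\tau=\theta$ persist, and they give $\sigma(U)\subset V$ and $\tau(V)\subset U$. So $\sigma:U\to V$ is a biholomorphism, and in this chart $g$ is the map $\theta$.

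Finally, $P\cap U$ is a nonempty hypersurface contained in $g^{-1}(P)\cap U=\sigma^{-1}\{v=0\}$, so these two sets are equal. The lemma follows, because $\theta$ is the identity on $\{v=0\}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:transversal}]
Assume that $\lambda\ne0$. By Lemma \ref{lem:local}, $D_zf$ is invertible on $T_zP$. Hence $D_zf$ is invertible, and so is $D_pF$. Since $Q$ is reduced and $z\in\Reg P$, the linear form $\ell=D_pQ$ is nonzero, with kernel $(D_p\pi)^{-1}(T_zP)$. Therefore $\ell\circ D_pF=\lambda\ell$.

Fix $w$ such that $\|w\|\le\varepsilon$ and $\ell(w)$ is real and positive. Take an admissible disc $\varphi$ and its lift $\psi$ from Lemma \ref{lem:lift}. By Lemma \ref{lem:push}, and because $Q(p)=0$, the disc
\[
\chi(t)=\psi(t)+Q(\psi(t))\,w
\]
is admissible. We have $\chi'(0)=\psi'(0)+\ell(\psi'(0))\,w$, and so
\[
\ell(\chi'(0))=\frac{1+\ell(w)}{\lambda}\,\ell(\varphi'(0)).
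\]
Taking the supremum over $\varphi$ gives $|\lambda|\,s(\ell)\ge(1+\ell(w))\,s(\ell)$. By \eqref{eq:finite}, $|\lambda|\ge1+\ell(w)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
When $n=1$, every point of $P$ is regular and has tangent space $\{0\}$. So Theorem \ref{thm:outside} and Proposition \ref{prop:transversal} cover all fixed points.
\end{proof}

\section{Cycles of post-critically algebraic endomorphisms of the plane}\label{sec:plane}

In this section $n=2$, so that $P$ is a plane curve, possibly reducible. Let $\nu:\hat P\to P$ be its normalization. We use two standard properties (see \cite[Chapter 8]{GR84}).
\begin{itemize}
\item[(N1)] $\hat P$ is a finite disjoint union of compact Riemann surfaces. The holomorphic map $\nu$ is finite, surjective, and biholomorphic above $\Reg P$.
\item[(N2)] For $x\in P$, composition with $\nu$ embeds the local ring $\cO_{P,x}$ in the ring of germs of holomorphic functions on $\hat P$ along $\nu^{-1}(x)$. The latter ring is a finitely generated $\cO_{P,x}$-module, contained in the total ring of fractions of $\cO_{P,x}$.
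\end{itemize}

\subsection{Dynamics on the normalization}
Since $f$ is finite, $\nu^{-1}\circ f\circ\nu$ is defined outside a finite subset of $\hat P$. It extends to a holomorphic map $\hat f:\hat P\to\hat P$ with $\nu\circ\hat f=f\circ\nu$. The following argument is essentially that of \cite[Section 5.1]{Le22}.

\begin{lemma}\label{lem:curve}
The eigenvalue of $\hat f$ along a periodic cycle is zero or has modulus greater than one.
\end{lemma}

\begin{proof}
After replacing $f$ by an iterate, the cycle is a fixed point. The component $S$ of $\hat P$ which contains it is invariant. The line bundle $L=(\nu|_S)^*\cO(1)$ has positive degree and satisfies $(\hat f|_S)^*L\cong L^{\otimes d}$, so $\hat f|_S$ has degree $d\ge2$. By the Riemann--Hurwitz formula, $S$ is a torus or a sphere.

On a torus, $\hat f|_S$ is induced by an affine map $t\mapsto\alpha t+\beta$ with $|\alpha|^2=d$, and the eigenvalue is $\alpha$. On a sphere, Lemma \ref{lem:local} and (N1) show that the critical values of all iterates of $\hat f|_S$ lie in the finite set $\nu^{-1}(\Sing P)$. So $\hat f|_S$ is post-critically finite, and Theorem \ref{thm:one} applies.
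\end{proof}

\subsection{Cycles in the singular part}
At a singular point of $P$, the map $\hat f$ controls both eigenvalues (compare \cite[Theorem B]{Le26}).

\begin{lemma}\label{lem:singular}
Let $z\in\Sing P$ be a fixed point of $f$, and let $\lambda\neq0$ be an eigenvalue of $D_zf$. Then $\lambda^r=\mu^k$ for some integers $r,k\ge1$, where $\mu$ is the eigenvalue of $\hat f$ along some periodic cycle.
\end{lemma}

\begin{proof}
The finite set $A=\nu^{-1}(z)$ satisfies $\hat f(A)\subset A$. Let $\mathcal R$ be the ring of germs of holomorphic functions on $\hat P$ along $A$, and let $I\subset\mathcal R$ be the ideal of germs vanishing on $A$. Thus $I^k$ consists of the germs vanishing to order at least $k$ at each point of $A$. We view $\cO=\cO_{P,z}$ as a subring of $\mathcal R$, with maximal ideal $\m=\cO\cap I$.

By (N2), the elements of $\mathcal R$ have a common denominator $q\in\cO$, which vanishes identically on no branch of $P$ at $z$. For $N$ large, we then have $I^N\subset q\mathcal R\subset\cO$. Hence $I^N\subset\m$, and
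\[
I^{2N}\subset\m^2\subset\m\subset I.
\]
The operator $T:h\mapsto h\circ\hat f$ on $\mathcal R$ preserves $\m$, $\m^2$ and every $I^k$.

As $z$ is singular, a reduced local equation of $P$ has no linear term. So $\m/\m^2$ is the whole cotangent space of $\PP^2$ at $z$, and $\lambda$ is an eigenvalue of $T$ on $\m/\m^2$. This space is a subquotient of the finite-dimensional space $I/I^{2N}$. Therefore $\lambda$ is an eigenvalue of $T$ on $I/I^{2N}$, and hence on $I^k/I^{k+1}$ for some $k\ge1$.

Choose a local coordinate centered at each $a\in A$, and let $\mu_a$ be the derivative of $\hat f$ at $a$ in these coordinates. Taking Taylor coefficients of order $k$ identifies $I^k/I^{k+1}$ with $\C^A$, and an eigenvector $(e_a)_{a\in A}$ for $\lambda$ satisfies
\[
\lambda\, e_a=\mu_a^k\,e_{\hat f(a)}\qquad\text{for all }a\in A.
\]
Since $\lambda\ne0$, the nonempty finite set $\{a: e_a\ne0\}$ is mapped into itself by $\hat f$. So it contains a cycle, say of period $r$ and eigenvalue $\mu$. Multiplying the above relations along this cycle gives $\lambda^r=\mu^k$.
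\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z$ be a fixed point of $f$. If $z\notin P$, Theorem \ref{thm:outside} applies.

If $z\in\Reg P$, one eigenvalue of $D_zf$ is the transversal one, which is covered by Proposition \ref{prop:transversal}. The other is the eigenvalue on $T_zP$. By (N1) it is the eigenvalue of $\hat f$ at the fixed point $\nu^{-1}(z)$, so it is covered by Lemma \ref{lem:curve}.

If $z\in\Sing P$ and $\lambda\ne0$ is an eigenvalue of $D_zf$, write $\lambda^r=\mu^k$ as in Lemma \ref{lem:singular}. Then $\mu\ne0$, so $|\mu|>1$ by Lemma \ref{lem:curve}, and therefore $|\lambda|>1$.
\end{proof}

\begin{thebibliography}{Ued98}

\bibitem[Ast20]{Ast20}
M.~Astorg, \emph{Dynamics of post-critically finite maps in higher dimension}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1609.02717.

\bibitem[EH70]{EH70}
C.~J. Earle and R.~S. Hamilton, \emph{A fixed point theorem for holomorphic mappings}, Global Analysis, Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc., 1970, 61--65.

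\bibitem[FS94]{FS94}
J.~E. Forn\ae ss and N.~Sibony, \emph{Complex dynamics in higher dimension I}, Ast\'erisque \textbf{222} (1994), 201--231.

\bibitem[GR58]{GR58}
H.~Grauert and R.~Remmert, \emph{Komplexe R\"aume}, Math. Ann. \textbf{136} (1958), 245--318.

\bibitem[GR84]{GR84}
H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Grundlehren Math. Wiss. \textbf{265}, Springer, 1984.

\bibitem[Har03]{Har03}
L.~A. Harris, \emph{Fixed points of holomorphic mappings for domains in Banach spaces}, Abstr. Appl. Anal. \textbf{2003}, no.~5, 261--274.

\bibitem[Jon98]{Jon98}
M.~Jonsson, \emph{Some properties of 2-critically finite holomorphic maps of $\mathbf P^2$}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 171--187.

\bibitem[Le22]{Le22}
V.~T. Le, \emph{Periodic points of post-critically algebraic holomorphic endomorphisms}, Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:1906.04097.

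\bibitem[Le26]{Le26}
V.~T. Le, \emph{Periodic cycles of post-critically finite endomorphisms are either super-saddle or repelling}, preprint (2026), arXiv:2611.35828.

\bibitem[Mil06]{Mil06}
J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Ann. of Math. Stud. \textbf{160}, Princeton Univ. Press, 2006.

\bibitem[SZ26]{SZ26}
R.~Sun and S.~Zhao, \emph{Postcritically finite endomorphisms II: algebraic core and Fatou sets}, preprint (2026), arXiv:2610.12246.

\bibitem[Ued98]{Ued98}
T.~Ueda, \emph{Critical orbits of holomorphic maps on projective spaces}, J. Geom. Anal. \textbf{8} (1998), 319--334.

\end{thebibliography}

\end{document}
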